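\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}

\title{Partitioning the grid into sets with no three points in line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all sufficiently large $n$, the $n\times n$ grid can be partitioned into at most $0.7n$ sets with no three collinear points. This improves the bound $(1+o(1))n$ given by translates of Erd\H{o}s's modular parabola. At least $n/2$ sets are necessary. The proof combines a lattice point estimate with a nibble whose bites come from Prellberg's random sweep. The sparse set of points left over is covered by random parabolas modulo primes much smaller than $n$. We also show that sweeps of this kind cannot give a constant below $\sqrt3/\pi$.
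\end{abstract}

\maketitle

\section{Introduction}

Let $G=\{1,\ldots,n\}^2$. A subset of $G$ is in \emph{general position} if no three of its points are collinear. The no-three-in-line problem asks for the largest such subset. This paper concerns its coloring version, which goes back to Wood~\cite{Woo04}.

\begin{question}\label{q:main}
How many sets in general position are needed to cover $G$?
\end{question}

For $X\subset G$, let $\chi(X)$ be the least number of sets in general position that cover $X$. General position passes to subsets, so it makes no difference whether we ask for a cover or for a partition. A set in general position has at most two points in each row, and hence
\begin{equation}\label{eq:lower-bound}
\chi(G)\geq \frac n2.
\end{equation}

In the other direction, let $p$ be the least prime with $p\geq n$. Erd\H{o}s observed that the points of $G$ on a parabola modulo $p$ are in general position; see~\cite{Rot51}. The $p$ parabolas $y\equiv x^2+c\pmod p$ cover $G$, so
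\begin{equation}\label{eq:parabola-bound}
\chi(G)\leq (1+o(1))n.
\end{equation}
We know of no earlier improvement on the leading constant in~\eqref{eq:parabola-bound}. We prove the following.

\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$. If $n$ is sufficiently large, then
\[
\chi(G)\leq\left(\frac{100}{143}+\varepsilon\right)n.
\]
In particular, $\chi(G)\leq 0.7n$ for all sufficiently large $n$.
\end{theorem}

\begin{corollary}\label{cor:subsets}
If $n$ is sufficiently large, then every $X\subset G$ contains at least $10|X|/(7n)$ points in general position.
\end{corollary}

\begin{proof}
Cover $G$ by at most $0.7n$ sets in general position, and take the one that contains the most points of $X$.
\end{proof}

Theorem~\ref{thm:main} closes three fifths of the gap between~\eqref{eq:lower-bound} and~\eqref{eq:parabola-bound}. It does not determine the asymptotic value of $\chi(G)$, and we do not improve~\eqref{eq:lower-bound}.

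\begin{remark}\label{rem:uneven}
Larger sets in general position are known, but they are distributed too unevenly to yield a good cover directly. The sets of size $(3/2-o(1))n$ constructed by Hall, Jackson, Sudbery, and Wild~\cite{HJSW75} leave the middle of the grid empty. Prellberg's random sets~\cite{Pre26} have more than $1.505n$ points. Even after averaging over the symmetries of the square, however, they contain a given point near the center with probability only about $0.7/n$. For Theorem~\ref{thm:main} we need probability $1.43/n$ at every point.
\end{remark}

The proof has three steps. First, we construct a density on the square that depends only on the first coordinate, and whose sum with its mirror image is constant. We estimate the weighted number of pairs that lie to the left of a given point and are collinear with it. This estimate allows us to apply a theorem of Prellberg, which produces a random set in general position with the prescribed density. Second, we remove such sets in small batches. The uncovered points stay spread out well enough for the estimate to persist, so the later sets are as large as the earlier ones. This leaves a set of small constant density $\theta$. Third, we cover that set by $O(\sqrt\theta\,n)$ sets obtained from parabolas modulo primes much smaller than $n$. The algebra in the last step matters, because the usual local lemma argument would lose a factor of $\sqrt{\log n}$.

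The no-three-in-line problem originates with Dudeney~\cite{Dud17}; see~\cite{Epp18} for its history. Guy and Kelly~\cite{GK68} gave a heuristic which, in its corrected form, predicts a maximum of $(\pi/\sqrt3+o(1))n$ points. The constant $3/2$ of~\cite{HJSW75} was surpassed only recently. Prellberg~\cite{Pre26} obtains $1.5050371$ by a computer-assisted argument. He builds on manuscripts by radon\_spectrist and on a GitHub project, in which constants up to $1.54509$ are claimed. The idea of sweeping across the grid with a nonuniform density comes from this circle of work. When $k\geq3$ points are allowed on a line, Ghosal, Goenka, Grebennikov, Keevash, Kwan, and Pham~\cite{GGGKKP26} show that the maximum is exactly $kn$ for large $n$. All of these results concern a single set. Partitions of arbitrary planar point sets into sets in general position were studied by Payne and Wood~\cite{PW13}.

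Our second step follows the nibble method of R\"odl~\cite{Rod85} and of Pippenger and Spencer~\cite{PS89}. From~\cite{Pre26} we use the general probabilistic theorem, but none of the computer calculations. Our numerical input consists of four evaluations that can be checked by hand.

\section{Collinear pairs behind a vertical front}\label{sec:front}

Throughout, logarithms are natural and a \emph{line} is a line containing at least two points of $G$. We identify a line with the set of points of $G$ on it. The \emph{height} $h(L)$ of a line $L$ is $\max(|a|,|b|)$, where $(a,b)$ is a primitive integer vector parallel to $L$. Thus $1\leq h(L)<n$. At most $4h$ lines of height $h$ pass through a given point, and each of them contains at most $n/h$ further points of $G$. For a function $w$ on $G$ and a set $X\subset G$, we put $w(X)=\sum_{u\in X}w(u)$.

Given a total order $\prec$ on $G$ and a function $m\colon G\to[0,1]$, define
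\[
R_m(v)=\sum_{\substack{u'\prec u\prec v\\ u',\,u,\,v\text{ collinear}}}m(u')m(u).
\]
If $L_{\prec v}$ denotes the set of points of $L$ that precede $v$, then
\begin{equation}\label{eq:R-squares}
R_m(v)\leq\frac12\sum_{L\ni v}m(L_{\prec v})^2.
\end{equation}

We use \cite[Theorem~2]{Pre26} in the following form. The bounds on $\bP(v\in S)$ are the last display in the proof of that theorem, and the bound for pairs is \cite[Lemma~3]{Pre26} applied to two points. As stated there, the estimates are uniform in the points, the order, and the function $m$.

\begin{theorem}[Prellberg]\label{thm:sweep}
Fix $0<\eta<1/4$ and $B\geq1$. There are a constant $C$ and a function $\xi(n)\to0$ such that the following holds for all sufficiently large $n$. Let $\prec$ be a total order on $G$, and let $m\colon G\to[0,B/n]$ satisfy
\begin{enumerate}
\item $m(L)\leq 2-\eta$ for every line $L$;
\item $R_m(v)\leq(1-2\eta)\log n$ for every $v\in G$ with $m(v)>0$.
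\end{enumerate}
Then there is a random set $S\subset G$ in general position such that, for all distinct $u,v\in G$,
\[
(1-\xi(n))\,m(v)\leq\bP(v\in S)\leq m(v)
\qquad\text{and}\qquad
\bP(u,v\in S)\leq \frac{C}{n^2}.
\]
\end{theorem}

We call such a random set a \emph{sweep}. We now choose the order and the density. Let $\prec$ be the lexicographic order, which visits the columns from left to right. Put
\[
(t_0,t_1,t_2,t_3,t_4)=(0,\ 0.3,\ 0.5,\ 0.7,\ 1),
\qquad
(\rho_1,\rho_2,\rho_3,\rho_4)=(1.95,\ 1.71,\ 1.15,\ 0.91).
\]
Let $\rho\colon[0,1]\to\bR$ take the value $\rho_i$ on $(t_{i-1},t_i]$, with $\rho(0)=\rho_1$. This function is nonincreasing, and
\begin{equation}\label{eq:mirror}
\rho(t)+\rho(1-t)\geq2\alpha\quad\text{for all }t\in[0,1],
\qquad\text{where }\alpha=1.43.
\end{equation}
Equality holds except at $t_1,t_2,t_3$. Define $\widetilde\rho(x,y)=\rho(x)$ on $[0,1]^2$, and $\widetilde\rho=0$ on the rest of $\bR^2$. For $v\in G$, put
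\[
\overline v=\frac{v-(\frac12,\frac12)}{n}\in[0,1]^2,
\qquad
\omega(v)=\frac{\widetilde\rho(\overline v)}{n}.
\]
A line has at most $n$ points, so $\omega(L)\leq1.95$ for every line $L$.

The sum in~\eqref{eq:R-squares} for $m=\omega$ is governed by the function
\[
\Phi(t)=2\int_0^t\rho(x)\,\frac{M(t)-M(x)}{t-x}\,dx,
\qquad\text{where } M(t)=\int_0^t\rho(x)\,dx.
\]
Lemma~\ref{lem:slopes} identifies $\Phi$ with an integral over the lines through a point, and Lemma~\ref{lem:Phi} bounds it. Proposition~\ref{prop:pairs} then transfers the bound to the grid.

For $z\in[0,1]^2$ and a nonzero vector $e\in\bR^2$, let
\[
f_z(e)=\int_0^\infty\widetilde\rho(z-\tau e)\,d\tau.
\]
Note that $f_z(\lambda e)=f_z(e)/\lambda$ for $\lambda>0$.

\begin{lemma}\label{lem:slopes}
For every $z=(t,s)\in[0,1]^2$, we have
\[
\int_{\bR}f_z(1,\mu)^2\,d\mu=\Phi(t).
\]
\end{lemma}

\begin{proof}
Expanding the square gives
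\[
\int_{\bR}f_z(1,\mu)^2\,d\mu
=2\iint_{0<\tau'<\tau<t}\int_{\bR}
\widetilde\rho(t-\tau,s-\mu\tau)\,\widetilde\rho(t-\tau',s-\mu\tau')\,d\mu\,d\tau'\,d\tau.
\]
The point $(t-\tau,s-\mu\tau)$ lies in the unit square exactly when $\mu$ belongs to a certain interval of length $1/\tau$. For these $\mu$, the point $(t-\tau',s-\mu\tau')$ also lies in the square, by convexity. The inner integral is therefore $\rho(t-\tau)\rho(t-\tau')/\tau$. Integrating over $\tau'$ and substituting $x=t-\tau$ gives $\Phi(t)$.
\end{proof}

In particular, the integral does not depend on $s$. This is the advantage of a straight front: it leaves an inequality in one variable.

\begin{lemma}\label{lem:Phi}
We have $\Phi(t)<3.28$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
We first show that $\Phi$ is convex on each interval $[t_{i-1},t_i]$. For $x<t_{i-1}$, put
\[
D(x)=\int_x^{t_{i-1}}(\rho(y)-\rho_i)\,dy.
\]
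This is nonnegative because $\rho$ is nonincreasing. Let $t\in[t_{i-1},t_i]$. Then $M(t)-M(x)$ equals $\rho_i(t-x)+D(x)$ for $x<t_{i-1}$, and it equals $\rho_i(t-x)$ for $t_{i-1}\leq x\leq t$. Hence
\[
\Phi(t)=2\rho_iM(t)+2\int_0^{t_{i-1}}\frac{\rho(x)D(x)}{t-x}\,dx.
\]
On $[t_{i-1},t_i]$ the first term is affine in $t$ and the second is convex. It therefore suffices to bound $\Phi$ at the points $t_i$.

For $j\leq i$, put $d_{ij}=\int_{t_j}^{t_i}(\rho_j-\rho(y))\,dy$. If $t_{j-1}\leq x\leq t_j$, then $M(t_i)-M(x)=\rho_j(t_i-x)-d_{ij}$. It follows that
\[
\Phi(t_i)=2\sum_{j\leq i}\rho_j^2(t_j-t_{j-1})
-2\sum_{j<i}\rho_jd_{ij}\log\frac{t_i-t_{j-1}}{t_i-t_j}.
\]
Here
\[
d_{21}=0.048,\qquad (d_{31},d_{32})=(0.208,\ 0.112),\qquad
(d_{41},d_{42},d_{43})=(0.52,\ 0.352,\ 0.072).
\]
We obtain $\Phi(0)=0$ and
\begin{align*}
\Phi(0.3)&=2.2815,\\
\Phi(0.5)&=3.45114-0.1872\log\tfrac52=3.2796\ldots,\\
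\Phi(0.7)&=3.98014-0.8112\log\tfrac74-0.38304\log2=3.2606\ldots,\\
\Phi(1)&=4.477-2.028\log\tfrac{10}7-1.20384\log\tfrac75-0.1656\log\tfrac53=3.2640\ldots.
\end{align*}
All of these values are less than $3.28$.
\end{proof}

We pass from the integral to the grid by M\"obius inversion, as in \cite[Section~4]{Pre26}.

\begin{proposition}\label{prop:pairs}
Uniformly for $v\in G$, we have
\[
\frac12\sum_{L\ni v}\omega(L_{\prec v})^2\leq0.9971\log n+O(1).
\]
\end{proposition}

\begin{proof}
Write $\overline v=(t,s)$ and $f=f_{\overline v}$. Along any straight line in $\bR^2$, the function $\widetilde\rho$ is monotone and at most $2$ on one interval, and it vanishes elsewhere. Its total variation along the line is thus at most $4$.

The lines of height one through $v$ contribute $O(1)$. Any other line $L$ through $v$ has a primitive direction $e$ of the form $(h,\pm b)$ or $(b,\pm h)$, where $h=h(L)$, $1\leq b<h$, and $\gcd(b,h)=1$. The points of $L_{\prec v}$ are the points $v-je\in G$ with $j\geq1$. Comparing a Riemann sum with its integral, we get
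\[
\omega(L_{\prec v})=\frac1n\sum_{j\geq1}\widetilde\rho\Bigl(\overline v-\frac jn e\Bigr)\leq f(e)+\frac4n.
\]
Since $f(e)\leq2/h$ and $h<n$, this gives $\omega(L_{\prec v})^2\leq f(e)^2+O(1/(hn))$. There are at most $4h$ lines of each height, so the errors sum to $O(1)$.

For $0\leq\mu\leq1$, define
\[
g(\mu)=f(1,\mu)^2+f(1,-\mu)^2+f(\mu,1)^2+f(\mu,-1)^2.
\]
By the homogeneity of $f$,
\begin{equation}\label{eq:direction-sum}
\sum_{L\ni v}\omega(L_{\prec v})^2\leq
\sum_{h\leq n}\frac1{h^2}\sum_{\substack{1\leq b\leq h\\ \gcd(b,h)=1}}g(b/h)+O(1).
\end{equation}
In each of the integrals defining $f(1,\pm\mu)$ and $f(\mu,\pm1)$, the integrand vanishes for $\tau>1$, and for fixed $\tau$ it has variation at most $4$ as a function of $\mu$. Consequently, both $g$ and its total variation are bounded by absolute constants. It follows that $\sum_{b=1}^{r}g(b/r)=r\int_0^1g+O(1)$ for every positive integer $r$. By M\"obius inversion, the inner sum in~\eqref{eq:direction-sum} equals
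\[
\varphi(h)\int_0^1g(\mu)\,d\mu+O(d(h)),
\]
where $\varphi$ is Euler's function and $d(h)$ is the number of divisors of $h$.

We have $f(\mu,\pm1)=f(1,\pm1/\mu)/\mu$ for $\mu>0$. Substituting $\mu\mapsto1/\mu$ in the last two terms of $g$ and applying Lemma~\ref{lem:slopes}, we find that $\int_0^1g=\Phi(t)$. Finally,
\[
\sum_{h\leq n}\frac{\varphi(h)}{h^2}=\frac6{\pi^2}\log n+O(1)
\qquad\text{and}\qquad
\sum_{h\geq1}\frac{d(h)}{h^2}<\infty.
\]
The left side of the proposition is therefore at most $(3/\pi^2)\Phi(t)\log n+O(1)$. Lemma~\ref{lem:Phi} completes the proof, since $3\cdot3.28/\pi^2<0.9971$.
\end{proof}

\section{Thinning spread sets}\label{sec:thinning}

We will cover $G$ in rounds, keeping track of a single property of the uncovered set. For $0<\theta\leq1$, a random set $U\subset G$ is \emph{$\theta$-spread} if
\[
\bP(F\subset U)\leq\theta^{|F|}
\qquad\text{for every }F\subset G\text{ with }|F|\leq\sqrt n.
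\]
This is a truncated form of the notion used in~\cite{FKNP21}. The set $G$ itself is $1$-spread. In this section we give two ways to lower $\theta$ by removing sets in general position. Proposition~\ref{prop:sweep-round} is the more efficient one, but it requires $\theta$ to be fixed. Proposition~\ref{prop:parabola-round} applies however small $\theta$ becomes.

We begin with two standard estimates. The first is a moment bound in the style of~\cite{SSS95}. Put $k=\lceil\log^2n\rceil$, and assume that $n$ is large enough that $k\leq\sqrt n$.

\begin{lemma}\label{lem:tail}
Let $U$ be $\theta$-spread, let $w\colon G\to[0,1]$, and let $\gamma>0$. Then
\[
\bP\bigl(w(U)>(1+\gamma)(\theta w(G)+k)\bigr)\leq(1+\gamma)^{-k}.
\]
\end{lemma}

\begin{proof}
By the spread property,
\[
\bE\,w(U)^k\leq\sum_{u_1,\ldots,u_k\in G}w(u_1)\cdots w(u_k)\,\theta^{|\{u_1,\ldots,u_k\}|}.
\]
Sum over $u_k,u_{k-1},\ldots,u_1$ in turn. For fixed $u_1,\ldots,u_{i-1}$, the values of $u_i$ that differ from all of them contribute a factor of at most $\theta w(G)$, and the repeated values contribute at most $k$. Thus $\bE\,w(U)^k\leq(\theta w(G)+k)^k$, and Markov's inequality applies.
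\end{proof}

For fixed $\gamma$, this probability is smaller than any fixed power of $1/n$ when $n$ is large.

\begin{lemma}\label{lem:miss}
Let $F\subset G$ with $|F|\leq\sqrt n$. Let $S$ be a random set such that $\bP(v\in S)\geq1/(4n)$ for all $v\in F$, and $\bP(u,v\in S)\leq n^{-7/4}$ for all distinct $u,v\in F$. Then
\[
\bP(S\cap F=\varnothing)\leq\exp\Bigl(-(1-2n^{-1/4})\sum_{v\in F}\bP(v\in S)\Bigr).
\]
\end{lemma}

\begin{proof}
By Bonferroni's inequality,
\[
\bP(S\cap F\neq\varnothing)\geq\sum_{v\in F}\bP(v\in S)-\frac{|F|^2}{2}n^{-7/4}.
\]
The subtracted term is at most $2n^{-1/4}\cdot|F|/(4n)$, which is at most $2n^{-1/4}$ times the sum. Now use $1-x\leq e^{-x}$.
\end{proof}

In the next two propositions, the set $U'$ is constructed from $U$ with the help of additional randomness.

\begin{proposition}\label{prop:sweep-round}
Fix $\theta,\delta\in(0,1]$, and let $n$ be sufficiently large. Every $\theta$-spread set $U$ has an $e^{-\delta}\theta$-spread subset $U'$ such that, with probability at least $1-1/n$,
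\[
\chi(U\setminus U')\leq(1+\delta)\frac{\delta\theta n}{\alpha}.
\]
\end{proposition}

\begin{proof}
Define $m(v)=\omega(v)/\theta$ for $v\in U$, and $m(v)=0$ otherwise. Then $m\leq B/n$ with $B=2/\theta$. We claim that $m$ satisfies the hypotheses of Theorem~\ref{thm:sweep}, with $\eta=0.001$, with probability at least $1-1/(2n)$.

Let $I$ be one of the at most $2n^4$ sets of the form $L$ or $L_{\prec v}$ with $v\in L$. Apply Lemma~\ref{lem:tail} with $\gamma=10^{-4}$ to the function that equals $n\omega/2$ on $I$ and vanishes elsewhere. By a union bound, with probability at least $1-1/(2n)$ we have
\begin{equation}\label{eq:segments}
m(I)\leq(1+\gamma)\,\omega(I)+O_\theta(k/n)
\end{equation}
for all these sets $I$. Suppose that this event occurs. Then $m(L)\leq1.96$ for every line $L$, which gives condition~(1).

For condition~(2), we split the sum in~\eqref{eq:R-squares} according to the height $h$ of $L$. In all cases, $\omega(L_{\prec v})\leq2/h$. If $h\leq n/k$, then~\eqref{eq:segments} gives
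\[
m(L_{\prec v})^2\leq(1+\gamma)^2\omega(L_{\prec v})^2+O_\theta\Bigl(\frac{k}{hn}\Bigr).
\]
Summed over the at most $4h$ lines of each height $h\leq n/k$, the errors contribute $O_\theta(1)$. If $h>n/k$, we use the trivial bound $m(L_{\prec v})\leq2/(\theta h)$. These lines contribute
\[
O_\theta\Bigl(\sum_{n/k<h<n}\frac1h\Bigr)=O_\theta(\log\log n).
\]
Proposition~\ref{prop:pairs} now yields
\[
R_m(v)\leq(1+\gamma)^2\cdot0.9971\log n+O_\theta(\log\log n)\leq0.998\log n,
\]
and the claim follows.

Let $v\mapsto v^*$ be the reflection $(x,y)\mapsto(n+1-x,y)$ of $G$. Define $m^*(v)=\omega(v^*)/\theta$ for $v\in U$, and $m^*(v)=0$ otherwise. The mirror image of $U$ is also $\theta$-spread, so the claim holds for $m^*$ with the reflected order. Call $U$ \emph{good} if both $m$ and $m^*$ satisfy the hypotheses of Theorem~\ref{thm:sweep}. This has probability at least $1-1/n$. If $U$ is not good, put $U'=\varnothing$.

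Now condition on a good $U$, and let
\[
N=\left\lfloor(1+\delta)\frac{\delta\theta n}{2\alpha}\right\rfloor.
\]
Take $N$ sweeps for $m$ and $N$ sweeps for $m^*$, all independent, and let $U'$ consist of the points of $U$ that lie in none of them. Then $\chi(U\setminus U')\leq2N$, as required.

Let $F\subset U$ with $|F|\leq\sqrt n$. By Theorem~\ref{thm:sweep}, each of these sweeps satisfies the hypotheses of Lemma~\ref{lem:miss}. Moreover, \eqref{eq:mirror} gives $m(v)+m^*(v)\geq2\alpha/(\theta n)$ for every $v\in U$. Hence
\[
\bP(F\subset U'\mid U)
\leq\exp\Bigl(-(1-o(1))\,N\,\frac{2\alpha|F|}{\theta n}\Bigr)
\leq e^{-\delta|F|}
\]
for large $n$, uniformly in $U$ and $F$. For nonempty $F$, this conditional probability is zero if $U$ is not good or $F\not\subset U$. Averaging over $U$ gives
\[
\bP(F\subset U')\leq e^{-\delta|F|}\,\bP(F\subset U)\leq(e^{-\delta}\theta)^{|F|}.\qedhere
\]
\end{proof}

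The second construction uses a parabola modulo a prime $p$ of size about $n/K$. Such a parabola contains about $Kn$ points of $G$, so it is far from being in general position. However, as in~\cite{HJSW75}, its collinear triples lie only on lines of small height. When the parabola is intersected with a sufficiently sparse set, most of its remaining points are alone on all of those lines.

\begin{proposition}\label{prop:parabola-round}
Let $n$ be larger than a suitable absolute constant. Let $K$ be an integer with $1\leq K\leq\log^2n$, and let $0<\theta\leq1/(50K^2)$. Every $\theta$-spread set $U$ has a $(\theta/2)$-spread subset $U'$ such that, with probability at least $1-1/n$,
\[
\chi(U\setminus U')\leq\frac{4n}{K}.
\]
\end{proposition}

\begin{proof}
Put $P=n/K$, and let $\mathcal P$ be the set of primes in $(P,2P]$. By the prime number theorem, $|\mathcal P|\geq n/(2\log^3n)$. Independently of $U$, choose $p\in\mathcal P$ uniformly, then choose $b,c\in\Fp$ uniformly and independently, and set
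\[
\Gamma=\{(x,y)\in G: y\equiv x^2+bx+c\pmod p\}.
\]

We first check that a line containing three points of $\Gamma$ has height less than $K$. Write its points as $v+je$, with $e$ primitive and $j$ an integer. Since $e\not\equiv0\pmod p$, the map $j\mapsto v+je$ parametrizes a line in $\Fp^2$, and this line meets the parabola in at most two points. Two of the three points thus have parameters that are congruent modulo $p$. They differ by a nonzero multiple of $pe$, so the height is less than $n/p<K$.

For $v\in G$, let $Z(v)$ be the set of points $u\in G\setminus\{v\}$ joined to $v$ by a line of height at most $K$. Then $|Z(v)|\leq4Kn$. By the preceding paragraph, the set
\[
S=\{v\in U\cap\Gamma: Z(v)\cap U\cap\Gamma=\varnothing\}
\]
is in general position.

Next we estimate the probability that a point belongs to $S$. We have $\bP(v\in\Gamma)\geq1/(2P)$. For $u\neq v$, put $q(u,v)=\bP(u,v\in\Gamma)$. Given $p$, both points lie on $\Gamma$ with probability $1/p$ if $u\equiv v\pmod p$, and with probability at most $1/p^2$ otherwise. Therefore,
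\begin{equation}\label{eq:pair-on-parabola}
q(u,v)\leq\frac1{P^2}+\frac{\bP(u\equiv v\bmod p)}{P}.
\end{equation}
Since $P^2>n$, two distinct points of $G$ are congruent modulo at most one prime of $\mathcal P$. It follows that
\[
q(u,v)\leq\frac1{P^2}+\frac1{P|\mathcal P|}\leq n^{-7/4}.
\]
Also, for each $p\in\mathcal P$, at most $K^2$ points of $G$ are congruent to $v$ modulo $p$. Summing~\eqref{eq:pair-on-parabola} gives
\[
\sum_{u\in Z(v)}q(u,v)\leq\frac{4Kn}{P^2}+\frac{K^2}{P}=\frac{5K^2}{P}.
\]

For each $v$, apply Lemma~\ref{lem:tail} with $\gamma=1$ to the function that equals $n^{7/4}q(u,v)$ at $u\in Z(v)$ and vanishes elsewhere. With probability at least $1-1/n$, every $v\in G$ satisfies
\begin{equation}\label{eq:few-conflicts}
\sum_{u\in Z(v)\cap U}q(u,v)\leq\frac{10\theta K^2}{P}+2kn^{-7/4}\leq\frac1{4P}.
\end{equation}
Here we used $10\theta K^2\leq1/5$ and $P\leq n$. If~\eqref{eq:few-conflicts} fails for some $v$, put $U'=\varnothing$.

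Otherwise, condition on $U$. Every $v\in U$ then satisfies
\[
\bP(v\in S\mid U)\geq\bP(v\in\Gamma)-\sum_{u\in Z(v)\cap U}q(u,v)\geq\frac1{4P},
\]
and $\bP(u,v\in S\mid U)\leq q(u,v)\leq n^{-7/4}$ for $u\neq v$. Take $\lfloor4P\rfloor$ independent copies of $S$, and let $U'$ consist of the points of $U$ that lie in none of them. Then $\chi(U\setminus U')\leq4n/K$. For $F\subset U$ with $|F|\leq\sqrt n$, Lemma~\ref{lem:miss} gives
\[
\bP(F\subset U'\mid U)\leq\exp\Bigl(-(1-2n^{-1/4})\frac{\lfloor4P\rfloor}{4P}|F|\Bigr)\leq2^{-|F|}.
\]
Averaging over $U$ shows that $U'$ is $(\theta/2)$-spread.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main-thm}

Choose $\delta\in(0,1]$ such that
\[
\frac{(1+\delta)^2}{\alpha}+\delta\leq\frac1\alpha+\varepsilon.
\]
Then choose a positive integer $s$ such that $\theta=e^{-\delta s}$ satisfies $200\sqrt\theta\leq\delta$. In particular, $\theta\leq1/50$. The numbers $\delta$, $s$, and $\theta$ do not depend on $n$.

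Start with the $1$-spread set $U_0=G$, and apply Proposition~\ref{prop:sweep-round} $s$ times. We obtain random sets $U_0\supset U_1\supset\cdots\supset U_s$, where $U_i$ is $e^{-\delta i}$-spread. With probability at least $1-s/n$,
\begin{equation}\label{eq:first-stage}
\chi(G\setminus U_s)
\leq\frac{(1+\delta)\delta n}{\alpha}\sum_{i\geq0}e^{-\delta i}
=\frac{(1+\delta)n}{\alpha}\cdot\frac{\delta}{1-e^{-\delta}}
\leq\frac{(1+\delta)^2n}{\alpha}.
\end{equation}
The last inequality follows from $e^{-\delta}\leq1/(1+\delta)$.

We now cover $V_0=U_s$. Let $J=\lceil3\log_2n\rceil$, and for $0\leq j<J$ put
\[
\theta_j=2^{-j}\theta,
\qquad
K_j=\min\bigl\{\lfloor(50\theta_j)^{-1/2}\rfloor,\ \lfloor\log^2n\rfloor\bigr\}.
\]
Each pair $(K_j,\theta_j)$ satisfies the hypotheses of Proposition~\ref{prop:parabola-round}. Applying that proposition $J$ times, we obtain random sets $V_0\supset V_1\supset\cdots\supset V_J$, where $V_j$ is $2^{-j}\theta$-spread. Since $\lfloor x\rfloor\geq x/2$ for $x\geq1$, we have
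\[
\frac1{K_j}\leq2\sqrt{50\theta_j}+\frac2{\log^2n}.
\]
Thus, for large $n$ and with probability at least $1-J/n$,
\begin{equation}\label{eq:second-stage}
\chi(V_0\setminus V_J)\leq\sum_{j<J}\frac{4n}{K_j}
\leq\frac{8\sqrt{50\theta}}{1-2^{-1/2}}\,n+\frac{8Jn}{\log^2n}
\leq200\sqrt\theta\,n\leq\delta n.
\end{equation}
Here $8\sqrt{50}/(1-2^{-1/2})<194$ and $J/\log^2n\to0$.

Finally, $\bE|V_J|\leq2^{-J}n^2\leq1/n$, so $V_J$ is empty with probability at least $1-1/n$. As $(s+J+1)/n<1$ for large $n$, there is an outcome in which $V_J=\varnothing$ and both~\eqref{eq:first-stage} and~\eqref{eq:second-stage} hold. Therefore,
\[
\chi(G)\leq\left(\frac{(1+\delta)^2}{\alpha}+\delta\right)n\leq\left(\frac{100}{143}+\varepsilon\right)n.
\]
Since $100/143=0.6993\ldots$, the second assertion of the theorem follows as well.\qed

\section{An obstruction at the Guy--Kelly constant}\label{sec:obstruction}

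We have not fully optimized the density $\rho$, and other densities and orders may give a smaller constant. In this section, we show that no choice of sweeps can reach the lower bound~\eqref{eq:lower-bound}. The constant obtained in this way is always at least $\sqrt3/\pi=0.5513\ldots$, the reciprocal of the constant predicted by Guy and Kelly.

A sweep for $m$ contains a point $v$ with probability at most $m(v)$. Suppose that we take sweeps for $m_1,\ldots,m_N$ in succession, where each $m_i$ may depend on the earlier outcomes. If these sweeps cover $v$ with probability at least $\beta$, then $\sum_i\bE\,m_i(v)\geq\beta$. This explains the hypothesis of the next statement.

\begin{proposition}\label{prop:obstruction}
Fix $B\geq1$ and $\beta\in(0,1]$. Let $m_1,\ldots,m_N\colon G\to[0,B/n]$ be random functions. Suppose that each $m_i$ comes with an order for which $R_{m_i}(v)\leq\log n$ whenever $m_i(v)>0$, and that $\sum_i\bE\,m_i(v)\geq\beta$ for every $v\in G$. Then
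\[
N\geq\left(\frac{\sqrt3}{\pi}\beta-o(1)\right)n.
\]
\end{proposition}

\begin{proof}
Decreasing the values of $m_i$ does not increase $R_{m_i}$, so we may assume that $\sum_i\bE\,m_i(v)=\beta$ for every $v$. Let $T_i$ be the sum of $m_i(u)m_i(u')m_i(u'')$ over all unordered collinear triples in $G$. Grouping the triples by their last point gives $T_i=\sum_vm_i(v)R_{m_i}(v)$. Hence
\begin{equation}\label{eq:triples-upper}
\sum_i\bE\,T_i\leq\beta n^2\log n.
\end{equation}

On the other hand, the terms with a repeated point in the expansion of $m_i(L)^3$ sum to at most
\[
\frac{3B}{n}\,m_i(L)^2\leq\frac{3B^2|L|}{n^2}\,m_i(L).
\]
Since $\sum_i\bE\,m_i(L)=\beta|L|$, Jensen's inequality gives $\sum_i\bE\,m_i(L)^3\geq\beta^3|L|^3/N^2$. Summing over all lines, we obtain
\[
6\sum_i\bE\,T_i\geq\frac{\beta^3}{N^2}\sum_L|L|^3-\frac{3B^2}{n^2}\sum_L|L|^2.
\]
Every pair of points lies on exactly one line, so $\sum_L|L|^2\leq4\sum_L\binom{|L|}2\leq2n^4$. Guy and Kelly~\cite{GK68} proved that $G$ contains $(3/\pi^2)n^4\log n+O(n^4)$ collinear triples, and $\sum_L|L|^3$ is at least six times this number. Comparing with~\eqref{eq:triples-upper}, we find that
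\[
\frac{\beta^3}{N^2}\left(\frac3{\pi^2}-o(1)\right)n^4\log n\leq\beta n^2\log n+B^2n^2,
\]
which gives the stated bound on $N$.
\end{proof}

Proposition~\ref{prop:obstruction} limits only the method. It is not a lower bound on $\chi(G)$, and it remains open whether $\chi(G)\geq(1/2+c)n$ for some $c>0$ and all large $n$.

\end{document}
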